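\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dev}{dev}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{adde}{Addendum}

\title{Constant mean curvature foliations of globally hyperbolic spacetimes with timelike curvature at most $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\section{Introduction}

We prove that the foliation by hypersurfaces of constant mean curvature (CMC) exists in every maximal globally hyperbolic anti-de Sitter spacetime.

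\begin{theo}\label{t.AdS}
Let $M$ be a maximal globally hyperbolic spacetime locally modelled on $AdS_{n+1}$, $n\geq2$. Then $M$ has a unique CMC time function $\tau$. This function is a $C^1$ submersion, its fibers are real-analytic, and they are the only CMC Cauchy hypersurfaces of $M$.
\end{theo}

The Cauchy hypersurfaces of $M$ are not assumed to be compact, nor even complete. Both the hypothesis and the regularity are optimal.

\begin{adde}
(i) A globally hyperbolic spacetime locally modelled on $AdS_{n+1}$ which has a CMC time function is maximal.

(ii) For every $n\geq 2$ and every modulus of continuity $\omega$, there is a spacetime as in Theorem~\ref{t.AdS}, and a point of it, near which no multiple of $\omega$ is a modulus of continuity for $d\tau$.
\end{adde}

Spacetimes are smooth, connected and time-oriented. A \emph{Cauchy hypersurface} is a smooth spacelike hypersurface which every inextendable causal curve meets exactly once, and a spacetime is \emph{globally hyperbolic} if it contains one. A globally hyperbolic spacetime locally modelled on $AdS_{n+1}$ is \emph{maximal} if every isometric embedding into another such spacetime, taking Cauchy hypersurfaces to Cauchy hypersurfaces, is onto. A \emph{CMC time function} is a continuous function $\tau:M\to\RR$, strictly increasing along future-directed causal curves, such that $\tau^{-1}(H)$ is a Cauchy hypersurface of mean curvature $H$ for every $H\in\RR$.

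\bigskip

Barbot, B\'eguin and Zeghib~\cite{BBZ} constructed $\tau$ for $n=2$ and closed Cauchy surfaces. Together with Andersson~\cite{ABBZ}, they then treated closed Cauchy hypersurfaces in all dimensions. Non-compact leaves were obtained by Bonsante and Schlenker~\cite{BoSc}, Tamburelli~\cite{Tam}, and Seppi, Smith and Toulisse~\cite{SST}. The most general earlier result known to us is due to Trebeschi~\cite[Corollary~D]{Tre}, who assumes that $M$ has a \emph{complete} Cauchy hypersurface and obtains a real-analytic $\tau$. In all these works, $M$ is a quotient of a convex domain of $AdS_{n+1}$. Without completeness, the developing map need not be injective, its image need not be convex, and, as the Addendum shows, analyticity fails.

\bigskip

Our construction of $\tau$ uses only a curvature inequality and a causal property. Recall that the \emph{Cauchy development} $D(C)$ of an achronal set $C$ consists of the points $p$ such that every inextendable causal curve through $p$ meets $C$.

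\begin{defi}
A spacetime \emph{has compact developments} if it contains a Cauchy hypersurface $S$ such that $D(C)$ is relatively compact for every compact set $C\subset S$.
\end{defi}

We will see that this holds for the universal covering of every spacetime in Theorem~\ref{t.AdS}. It also allows curvature singularities: an example is $-dt^2+\cos^2t\;g_F$, $|t|<\pi/2$, with $(F,g_F)$ complete and non-compact. This metric satisfies the curvature hypothesis below when $F$ has sectional curvature at least $-1$.

\begin{theo}\label{t.general}
Let $M$ be a globally hyperbolic spacetime of dimension $n+1\geq3$, in which all timelike planes have sectional curvature at most $-1$. Assume that some Galois covering of $M$ has compact developments. Then $M$ has a unique CMC time function $\tau$, and every CMC Cauchy hypersurface is one of its fibers. The function $\tau$ is locally Lipschitz and differentiable at every point, and
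$$\la\nabla\tau,\nabla\tau\ra\leq-(n+\tau^2/n)^2 .$$
\end{theo}

The example above gives equality. In contrast with Gerhardt's theorem~\cite{Ger}, no barriers are assumed. For closed Cauchy hypersurfaces, causal conditions were used to produce CMC hypersurfaces by Tipler~\cite{Tip}, and a bound on timelike sectional curvature was used by Galloway and Ling~\cite{GL}.

\subsection*{Sketch of the proofs}

Everything rests on the study of the Lorentzian distance $\rho$ to a Cauchy hypersurface (section~\ref{s.distance}).

For uniqueness (section~\ref{s.unique}) we apply the maximum principle to $\rho$ on a second hypersurface. This idea goes back to Brill and Flaherty~\cite{BF} in the compact case. Bonsante, Seppi and Smillie~\cite{BSS} combine it with the Omori--Yau principle, which requires completeness. We localize instead with the Lorentzian distance to a point, a cut-off already used by Cheng and Yau~\cite{CY}. Global hyperbolicity then takes the place of completeness.

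For existence (section~\ref{s.exist}) we solve Dirichlet problems on larger and larger domains, using Bartnik's theory~\cite{Bar}. The difficulty is to keep the solutions from running into the boundary of the spacetime, where we have no two-sided control of the curvature. The key observation is that a power of $1-\cos\rho$ with exponent \emph{smaller than one} is semiconvex along timelike geodesics. This gives a uniform H\"older estimate, which replaces the light-ray lemma of Bartnik and Simon~\cite{BaSi}.

The derivative of the leaves with respect to $H$ solves a linear elliptic equation. On an incomplete leaf, this equation may have many bounded solutions. We show that the derivative is always the smallest non-negative one (section~\ref{s.diff}), and that in constant curvature this solution depends continuously on $H$ (section~\ref{s.AdS}). The Addendum is proved in section~\ref{s.sharp}.

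\begin{rema}
In variable curvature we do not know whether $\tau$ is always $C^1$. Nor do we know whether a bound on the timelike Ricci curvature suffices in Theorem~\ref{t.general}.
\end{rema}

\section{Distance functions}\label{s.distance}

From now on, $M$ is globally hyperbolic, of dimension $n+1\geq3$, with timelike sectional curvature at most $-1$. We refer to~\cite{ON} for causality theory. In particular, $J^\pm(K)\cap J^\mp(\Sigma)$ is compact when $K$ is compact and $\Sigma$ is a Cauchy hypersurface.

We keep the signs of~\cite{BBZ}. If $\nu$ is the future unit normal of a spacelike hypersurface $\Sigma$, the shape operator is $A=-\nabla\nu$ and the mean curvature is $H=\tr A$. For a function $f$ on $M$ we have
\begin{equation}\label{e.lap}
\Delta_\Sigma f=\tr_\Sigma\Hess f-H\,df(\nu).
\end{equation}
The space $AdS_{n+1}$ is the quadric $\la x,x\ra=-1$ in $\RR^{n,2}$.

The time separation $d(p,q)$ is continuous, vanishes unless $p\ll q$, and is then realized by a geodesic. By the curvature bound, geodesics longer than $\pi$ are not maximizing. Since $q$ can always be pushed to the future, $d<\pi$. We put
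$$Z(p,q)=1-\cos d(p,q)\in[0,2).$$

A smooth function $w$ \emph{supports} $f$ at a point if $w\leq f$ nearby, with equality at that point. A function $f$ of one variable is \emph{$C$-convex} if $f(s)+Cs^2/2$ is convex. This holds if $f$ is continuous and is supported at each point by a function with $w''\geq-C$ there. If $f$ is $C$-convex and $w$ supports it at $0$, then for $0\leq s\leq r$,
\begin{equation}\label{e.conv}
f(0)+w'(0)s-\tfrac C2s^2\ \leq\ f(s)\ \leq\ (1-\tfrac sr)f(0)+\tfrac srf(r)+\tfrac C2s(r-s).
\end{equation}

\subsubsection*{Distance between two points}

\begin{lemma}\label{l.points}
Let $\gamma$ be a maximizing geodesic from $p$ to $q$, of length $\ell>0$ and unit velocity $U$. Identify the tangent spaces along $\gamma$ by parallel transport, and write $X^\perp=X+\la X,U\ra U$. Then $Z$ is supported at $(p,q)$ by a function $L$ whose differential and Hessian on $(X,X')\in T_pM\times T_qM$ are
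\begin{align*}
dL&=\sin\ell\,\la U,X-X'\ra,\\
\Hess L&=2\la X^\perp,X'^\perp\ra-\cos\ell\,\big(\la X,X\ra+\la X',X'\ra+2\la X,U\ra\la X',U\ra\big).
\end{align*}
In particular, $Z(p,\cdot)$ and $Z(\cdot,q)$ are $1$-convex along unit speed timelike geodesics.
\end{lemma}

\begin{proof}
Near the ends of a timelike segment of length $\ell$ in $AdS_{n+1}$, one minus the cosine of the geodesic length is $1+\la p,q\ra$, and this function has the stated derivatives.

In $M$, let $Y$ be the field along $\gamma$ with end values $X,X'$, whose tangential part is affine and whose normal part solves $(Y^\perp)''+Y^\perp=0$. The length of the curve $\exp_\gamma Y$ is a smooth function of its endpoints and supports $d$. Its first variation is the same as in $AdS_{n+1}$. Its second variation is
$$-\int_0^\ell\big(|(Y^\perp)'|^2+K(U,Y^\perp)\,|Y^\perp|^2\big)\,ds,$$
where $K\leq -1$ is the sectional curvature, so it is at least its value in $AdS_{n+1}$. To get $L$, compose the length with $1-\cos$ and subtract a non-negative quadratic form in normal coordinates. For the last assertion, note that the zero function is a support function wherever $Z=0$.
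\end{proof}

\subsubsection*{Distance to a Cauchy hypersurface}

For a Cauchy hypersurface $\Sigma$ we define continuous functions on $M$, positive exactly on $I^-(\Sigma)$, by
$$\rho_\Sigma(m)=\max_{x\in\Sigma}d(m,x),\qquad W_\Sigma=1-\cos\rho_\Sigma .$$
Angles denoted by $\theta$ or $\theta'$ always lie in $(-\pi/2,\pi/2)$.

\begin{lemma}\label{l.hyp}
Assume that $\Sigma$ has mean curvature at most $n\tan\theta$. Let $m\in I^-(\Sigma)$, let $\rho=\rho_\Sigma(m)$, and let $U$ be the initial unit velocity of a geodesic realizing $\rho$. There is a quadratic form $B\geq0$ on $U^\perp$, with
$$\tr B\leq n\cos\rho+n\tan\theta\sin\rho=n\cos(\theta-\rho)/\cos\theta,$$
such that for every linear map $\Lambda:T_mM\to U^\perp$, the function $W_\Sigma$ is supported at $m$ by a function $w$ with
$$dw(X)=\sin\rho\,\la U,X\ra,\qquad \Hess w(X,X)=-\cos\rho\,\la X,X\ra+2\la X^\perp,\Lambda X\ra-B(\Lambda X).$$
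In particular, $\rho_\Sigma\leq\pi/2+\theta$.
\end{lemma}

\begin{proof}
The geodesic meets $\Sigma$ orthogonally at a point $x$, so $T_x\Sigma=U^\perp$. Take $L$ from Lemma~\ref{l.points}. The restriction of $L(m,\cdot)$ to $\Sigma$ has a local maximum at $x$. Its Hessian there is $-B$, where $B(X)=\cos\rho\,|X|^2+\sin\rho\,\la AX,X\ra$. Hence $B\geq0$, and the trace bound holds. Now set $w(\exp_mX)=L(\exp_mX,\exp^\Sigma_x\Lambda X)$. The last assertion follows from $\tr B\geq0$.
\end{proof}

\section{Uniqueness of CMC time functions}\label{s.unique}

Uniqueness needs neither maximality nor compact developments.

\begin{prop}\label{p.compare}
Let $\Sigma$ and $\Sigma'$ be Cauchy hypersurfaces, of mean curvature at least $n\tan\theta$ and at most $n\tan\theta'$ respectively. Then
$$d(p,q)\leq\max(0,\theta'-\theta)\qquad\text{for all }p\in\Sigma,\ q\in\Sigma'.$$
In particular, $\Sigma\subset J^+(\Sigma')$ if $\theta\geq\theta'$, and for each $H$ there is at most one Cauchy hypersurface of constant mean curvature $H$.
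\end{prop}

In the next two lemmas, $\nabla$ and $\Delta$ refer to $\Sigma$.

\begin{lemma}\label{l.infinity}
Let $\Sigma$ be a Cauchy hypersurface with mean curvature bounded below, and let $\varphi:\Sigma\to\RR$ be continuous and bounded above. There is no $\kappa>0$ for which both of the following hold at every point $m$ with $\varphi(m)>\sup\varphi-\kappa$:

(a) $Z(m,q)\geq\kappa$ for some $q\in M$;

(b) $\varphi$ is supported at $m$ by a function $w$ with $\Delta w\geq\kappa-|\nabla w|/\kappa$ at $m$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ exists; then $\kappa<2$. Let $0<\eta<\kappa/4$. Choose $m_0$ with $\varphi(m_0)>\sup\varphi-\eta\kappa^2$, and then $q$ with $Z(m_0,q)\geq\kappa$. The function $\varphi+\eta Z(\cdot,q)^2$ exceeds $\sup\varphi$ at $m_0$, and does not exceed it outside the compact set $J^-(q)\cap\Sigma$. So it attains its maximum at a point $m$, where $Z(m,q)>0$ and $\varphi(m)>\sup\varphi-4\eta$.

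Let $w$ be given by (b), and let $z$ support $Z(\cdot,q)$ at $m$ as in Lemma~\ref{l.points}. We have $|dz(\nu)|\leq1+|\nabla z|$, so~\eqref{e.lap} gives $\Delta(z^2)\geq2|\nabla z|^2-C(1+|\nabla z|)$. The function $w+\eta z^2$ has a local maximum at $m$. Hence $|\nabla w|\leq4\eta|\nabla z|$, and
$$0\geq\kappa+\eta\big(2|\nabla z|^2-C(1+|\nabla z|)-4|\nabla z|/\kappa\big)\geq\kappa-C'\eta .$$
The constant $C'$ does not depend on $\eta$, so this fails for small $\eta$.
\end{proof}

\begin{lemma}\label{l.sub}
Let $\Sigma,\Sigma'$ be as in Proposition~\ref{p.compare}, with $\delta=\theta'-\theta\geq0$. At each point of $\Sigma$ where $\rho=\rho_{\Sigma'}$ is positive, the restriction of $W_{\Sigma'}$ to $\Sigma$ is supported by a function $w$ with
$$\Delta w\geq\frac{n\,G(\rho)}{\cos^2\theta}-n|\tan\theta|\,|\nabla w|,$$
where $G(\rho)=\cos\delta-\cos\rho+\cos(\theta+\theta')\big(1-\cos(\rho-\delta)\big)$. Moreover, $G>0$ on $(\delta,\pi]$ and $G\geq-\delta^2$ on $[0,\delta]$.
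\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.hyp} to $\Sigma'$ at the given point $m$. The map $X\mapsto X^\perp$ from $T_m\Sigma$ to $U^\perp$ does not decrease norms. Hence the isometry $O$ in its polar decomposition satisfies $\sum\la e_i^\perp,Oe_i\ra\geq n$, where $(e_i)$ is an orthonormal basis of $T_m\Sigma$. Take $\Lambda=cO$ on $T_m\Sigma$, with $c=\cos\theta'/\cos\theta$. Since $-dw(\nu)=(\sin^2\rho+|\nabla w|^2)^{1/2}$, formula~\eqref{e.lap} gives
$$\frac{\Delta w}n\geq-\cos\rho+2c-c^2\,\frac{\cos(\theta'-\rho)}{\cos\theta'}+\tan\theta\sin\rho-|\tan\theta|\,|\nabla w| .$$
This is the stated inequality. For $\delta<\rho\leq\pi$, the bound $\cos(\theta+\theta')>-1$ gives
$$G(\rho)>4\sin\tfrac{\rho-\delta}2\,\sin\tfrac\delta2\,\cos\tfrac\rho2\geq0 .$$
The bound on $[0,\delta]$ follows from $1-\cos s\leq s^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.compare}]
Increasing $\theta'$ if necessary, we may assume $\delta=\theta'-\theta\geq0$. If $\sup_\Sigma\rho_{\Sigma'}>\delta$, then by Lemma~\ref{l.sub} the function $\varphi=W_{\Sigma'}|_\Sigma$ satisfies (a) and (b) for small $\kappa$. This contradicts Lemma~\ref{l.infinity}.
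\end{proof}

\section{Proof of Theorem~\ref{t.general}: existence}\label{s.exist}

By Proposition~\ref{p.compare}, a CMC time function on a Galois covering is invariant under the deck group. It therefore descends to $M$. So, in this section and the next, we assume that $M$ itself has compact developments, with respect to a Cauchy hypersurface $S$. Note that $S$ is not compact. Using the flow of a complete future timelike vector field, we write $M=\RR\times S$ with $S=\{t=0\}$. Cauchy hypersurfaces are then graphs over $S$.

The main step is the following compactness statement.

\begin{prop}\label{p.compact}
Let $(M_j)$ be a non-decreasing sequence of causally convex open sets whose union is $M$. Let $\Sigma_j$ be a Cauchy hypersurface of $M_j$ of constant mean curvature $H_j$, with $H_j\to H\in\RR$. Then a subsequence of $(\Sigma_j)$ converges in $C^\infty_{loc}$, as graphs over $S$, to a Cauchy hypersurface of $M$ of mean curvature $H$.
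\end{prop}

\subsection{A H\"older estimate}

This subsection does not use compact developments, so it will apply in each $M_j$. Let $\Sigma$ be a Cauchy hypersurface of mean curvature at most $H_0$, where $H_0\geq0$. Put
$$W=W_\Sigma,\qquad k=n+H_0,\qquad\alpha=1-\frac1{2k}.$$

\begin{lemma}\label{l.power}
Along unit speed timelike geodesics, $W$ is $1$-convex and $W^\alpha$ is $3$-convex.
\end{lemma}

\begin{proof}
It is enough to find support functions where $W>0$. Let $X$ be the velocity of the geodesic. Lemma~\ref{l.hyp} with $\Lambda=0$ gives $w''=\cos\rho\geq-1$.

Next take $\Lambda X=X^\perp/k$. Since $B\geq0$ and $\tr B\leq k$, we have $B(\Lambda X)\leq|X^\perp|^2/k$. Also $|X^\perp|^2=\la X,U\ra^2-1$ and $w'^2\leq2w\la X,U\ra^2$. Hence
$$w''\geq\cos\rho+\frac{|X^\perp|^2}k\geq\cos\rho-\frac1k+\frac{w'^2}{2kw},$$
that is, $(w^\alpha)''\geq\alpha w^{\alpha-1}(1-w-1/k)$. As $k\geq2$, the right-hand side is non-negative for $w\leq1/2$, and at least $-3$ for $1/2\leq w\leq2$.
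\end{proof}

\begin{prop}\label{p.holder}
For each $c>0$ there is a constant $C=C(c,k)$ with the following property. If $p\ll y\ll x$, with $x\in\Sigma$ and $d(p,y)\geq c$, then
$$Z(p,x)-Z(p,y)\leq C\,W(y)^{1/2k}.$$
\end{prop}

\begin{proof}
We may assume $W(y)\leq1$, so that $l=d(y,x)\leq\rho_\Sigma(y)\leq\pi/2$. Let $m(\lambda)$, $\lambda\in[0,1]$, be an affinely parametrized maximizing geodesic from $y$ to $x$. We have $W(x)=0$ and $l^2\leq\pi^2W(y)/2$. So Lemma~\ref{l.power} and~\eqref{e.conv} give
\begin{equation}\label{e.decay}
W(m(\lambda))\leq4(1-\lambda)W(y).
\end{equation}

The function $f(\lambda)=Z(p,m(\lambda))$ is continuous and semiconvex, hence absolutely continuous. Let $\lambda\in(0,1)$ be a point of differentiability, and put $m=m(\lambda)$. Let $\gamma$ be a unit speed maximizing geodesic running from $m$ back to $p$; its length is at least $c$. Let $\beta$ be the hyperbolic angle between $-\gamma'(0)$ and $m'(\lambda)$, and put $a=\sin((1-\lambda)l)\cosh\beta$. By Lemma~\ref{l.points},
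$$(1-\lambda)f'(\lambda)\leq(1-\lambda)\,l\cosh\beta\leq\tfrac\pi2\,a .$$

We estimate $a$ by comparing two bounds for $W\circ\gamma$. For $0\leq s\leq c$, Lemmas~\ref{l.points} and~\ref{l.power}, together with~\eqref{e.conv}, give
$$as-\tfrac12s^2\leq Z(\gamma(s),x)\leq W(\gamma(s)),\qquad W(\gamma(s))^\alpha\leq W(m)^\alpha+Cs .$$
Take $s=c\,(W(m)/2)^\alpha$. Then $W(\gamma(s))\leq CW(m)$. Since $\alpha\geq1/2$, it follows that $a\leq CW(m)^{1-\alpha}$. With~\eqref{e.decay}, we obtain
$$f'(\lambda)\leq C\,(1-\lambda)^{-1+1/2k}\,W(y)^{1/2k}$$
almost everywhere. Integrating over $[0,1]$ completes the proof.
\end{proof}

\subsection{The hypersurfaces $\Sigma_j$ do not escape}

We return to the setting of Proposition~\ref{p.compact}, and take $H_0=\sup|H_j|$. The time separation of $M_j$ is the restriction of that of $M$. We write $W_j$ for the function $W_{\Sigma_j}$ on $M_j$. A sequence \emph{diverges} if it eventually leaves every compact subset of $M$.

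\begin{lemma}\label{l.escape}
For every $o\in M$ there is a compact set $K_o\subset M$ which contains $\Sigma_j\cap(J^+(o)\cup J^-(o))$ for all large $j$.
\end{lemma}

\begin{proof}
Suppose not. After extracting a subsequence, and reversing time if necessary, we get a divergent sequence $x_j\in\Sigma_j\cap J^+(o)$. Fix $p\in I^-(o)\cap I^-(S)$ and put $2c=d(p,o)$. Then $d(p,x_j)\geq2c$.

\smallskip
\noindent\emph{Claim 1. There is a divergent sequence $y_j\in J^-(x_j)$ with $d(p,y_j)=c$.}
\smallskip

Since $J^+(p)\cap J^-(S)$ is compact, $x_j\in I^+(S)$ for large $j$. If $J^-(x_j)\cap S$ lies in a compact set $C\subset S$, then $x_j\in D(C)$. As $M$ has compact developments, for each $C$ this happens only finitely often. So there is a divergent sequence $z_j\in J^-(x_j)\cap S$. For large $j$ we have $d(p,z_j)=0$. Hence a causal curve from $z_j$ to $x_j$ contains a point $y_j$ with $d(p,y_j)=c$. Finally $(y_j)$ diverges, because $J^-(K)\cap S$ is compact for compact $K$.

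\smallskip
\noindent\emph{Claim 2. After a further extraction, there is a future-inextendable geodesic $\gamma:[0,s_0)\to M$ starting at $p$, with $s_0\leq c$, such that for each $s<s_0$ we have $d(p,\gamma(s))=s$, and $\gamma(s)\ll x_j$ for large $j$.}
\smallskip

Let $\gamma_j:[0,c]\to M$ be a unit speed maximizing geodesic from $p$ to $y_j$. Fix a maximizing geodesic from some $p'\ll p$ to $p$, and let $\beta_j$ be its hyperbolic angle with $\gamma_j$ at $p$. By Lemma~\ref{l.points} and~\eqref{e.conv},
$$2\geq Z(p',y_j)\geq c\,\sin d(p',p)\cosh\beta_j-c^2/2 .$$
So we may assume that the vectors $\gamma_j'(0)$ converge. Let $\gamma$ be the geodesic with the limit velocity, and let $[0,s_0)$ be its maximal forward domain. We have $s_0\leq c$, for otherwise $y_j\to\gamma(c)$. The equality $d(p,\gamma_j(s))=s$ passes to the limit. If $s<s'<s_0$, then $\gamma(s)\ll\gamma_j(s')\ll x_j$ for large $j$. This proves the claim.

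\smallskip
Fix $s\in[s_0/2,s_0)$, and take $j$ so large that $p\in M_j$ and $\gamma(s)\ll x_j$. Being future-inextendable, $\gamma$ meets $\Sigma_j$ at some time $s_j\in(s,s_0)$. The $1$-convexity of $W_j\circ\gamma$ on $[0,s_j]$ gives $W_j(\gamma(s))\leq C(s_0-s)$. Now Proposition~\ref{p.holder}, applied in $M_j$, yields
$$0<\cos c-\cos2c\leq Z(p,x_j)-Z(p,\gamma(s))\leq C(s_0-s)^{1/2k}.$$
The constant depends neither on $s$ nor on $j$. Letting $s\to s_0$ gives a contradiction.
\end{proof}

\subsection{Construction of the leaves}

We use two results of Bartnik~\cite[Theorems~3.1 and~4.1]{Bar}, in the following special cases.

\begin{theo}[Bartnik]\label{t.Bartnik}
(i) Let $f$ be a continuous function on $M$ which is smooth, with timelike gradient, near a compact set $K$. Consider the spacelike hypersurfaces $\Sigma$ without boundary, of constant mean curvature in $[-H_0,H_0]$, such that $\Sigma\cap\{f\geq0\}$ is a compact subset of $K$. For each $\eps>0$, their unit normals at the points where $f\geq\eps$ lie in a fixed compact subset of $TM$.

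(ii) Let $O\subset S$ be a relatively compact domain with smooth non-empty boundary, such that $D(\overline O)$ is relatively compact. For every $H\in\RR$, there is an achronal graph over $\overline O$ with boundary $\partial O$, whose interior $\Sigma$ is smooth and spacelike, of mean curvature $H$.
\end{theo}

The general form of (ii) allows singularities along null segments joining boundary points. There are none here, since $S$ is acausal. Moreover, $\Sigma$ is a Cauchy hypersurface of $D(O)$. Indeed, $\Sigma$ is spacelike and $\Sigma\cup\partial O$ is achronal, so no point of $\Sigma$ is causally related to $\partial O$. Hence $\Sigma\subset D(O)$. An inextendable causal curve through $O$ must cross the graph $\Sigma\cup(S\setminus O)$, which agrees with $S$ outside a compact set, and it cannot do so on $S\setminus O$.

\begin{proof}[Proof of Proposition~\ref{p.compact}]
The $\Sigma_j$ are graphs of functions $u_j$ whose domains exhaust $S$. Lemma~\ref{l.escape}, applied to the points $(\pm1,x)$, shows that the $u_j$ are locally uniformly bounded. Their graphs being spacelike, they are locally uniformly Lipschitz. So a subsequence converges locally uniformly, and the graph $\Sigma$ of the limit is closed and achronal. An inextendable causal curve through a point $o$ meets $\Sigma_j$ inside $K_o$ for large $j$, so it meets $\Sigma$. Also, $\Sigma\cap J^+(p)$ is compact for every $p$, being contained in $K_o$ when $o\ll p$.

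Let us show that $\Sigma$ is acausal. Suppose that $x\neq x'$ lie on $\Sigma$, with $x'\in J^+(x)$. Fix $p\ll x$; then $Z(p,x')>Z(p,x)$. Let $y\ll x$ be close to $x$. Apply Proposition~\ref{p.holder} to points of $\Sigma_j$ converging to $x'$. In the limit,
$$Z(p,x')-Z(p,y)\leq C\max_{\Sigma\cap K_p}Z(y,\cdot)^{1/2k}.$$
As $y\to x$, the right-hand side tends to $0$ because $\Sigma$ is achronal. This is a contradiction.

Now let $x\in\Sigma$, and let $K'$ be a small compact neighbourhood of $x$. Since $\Sigma$ is acausal, $\Sigma\cap J^+(p)$ lies in the interior of $K'$ when $p\ll x$ is close enough to $x$. By Lemma~\ref{l.escape}, so does $\Sigma_j\cap J^+(p)$ for large $j$. Theorem~\ref{t.Bartnik}(i) applies with $f=d(p,\cdot)-d(p,x)/2$ and $K=K'\cap\{f\geq0\}$. It shows that the quasilinear equations satisfied by the $u_j$ are uniformly elliptic near $x$. By the De Giorgi--Nash and Schauder estimates, the convergence is smooth. So $\Sigma$ is smooth and spacelike, of mean curvature $H$.
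\end{proof}

\begin{prop}\label{p.exist}
The spacetime $M$ has a CMC time function.
\end{prop}

\begin{proof}
Exhaust $S$ by domains $O_j$ as in Theorem~\ref{t.Bartnik}(ii). The open sets $M_j=D(O_j)$ are causally convex and exhaust $M$. So Proposition~\ref{p.compact} provides, for each $H$, a Cauchy hypersurface $\Sigma_H$ of mean curvature $H$. It is the graph of a function $u_H$. By Propositions~\ref{p.compare} and~\ref{p.compact}, $u_H$ is unique, is non-decreasing in $H$, and depends continuously on $H$ in $C^\infty_{loc}$.

Two leaves cannot touch: at a point of contact, the one lying in the future could not have the larger mean curvature. Next, let $q\in M$ and $p\ll q$. If $q\in J^-(\Sigma_H)$, then Lemma~\ref{l.hyp} gives $d(p,q)\leq\pi/2+\arctan(H/n)$. Hence $q\in I^+(\Sigma_H)$ for $H$ near $-\infty$. Symmetrically, $q\in I^-(\Sigma_H)$ for $H$ near $+\infty$. Therefore
$$\Psi:\RR\times S\to M,\qquad\Psi(H,x)=(u_H(x),x),$$
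is a homeomorphism. The first component of its inverse is the required function $\tau$.
\end{proof}

\section{Proof of Theorem~\ref{t.general}: differentiability}\label{s.diff}

Fix $H=n\tan\theta$, and put $\Sigma=\Sigma_H$. A normal variation $N\nu$ of $\Sigma$ increases the mean curvature at unit rate if and only if
\begin{equation}\label{e.Jacobi}
\Delta N-VN=-1,\qquad\text{where }V=|A|^2+\Ric(\nu,\nu)\geq|A|^2+n.
\end{equation}
On relatively compact smooth domains exhausting $\Sigma$, solve~\eqref{e.Jacobi} with zero boundary values. By the maximum principle, these solutions increase to a solution $N_H$ with $0<N_H\leq1/n$. It is the smallest non-negative solution.

\begin{prop}\label{p.diff}
The derivative $\partial_Hu_H$ exists everywhere, and $-\la\partial_t,\nu\ra\,\partial_Hu_H=N_H$. Moreover, $N_H\leq(n+H^2/n)^{-1}$.
\end{prop}

\begin{proof}
By time reversal, it suffices to consider $H'=n\tan\theta'$ decreasing to $H$. Put $\delta=\theta'-\theta$, $\Sigma'=\Sigma_{H'}$ and $W=W_{\Sigma'}|_\Sigma$. By Proposition~\ref{p.compare}, $\rho_{\Sigma'}\leq\delta$ on $\Sigma$. In particular, the quotients $(u_{H'}-u_H)/(H'-H)$ are locally bounded. They solve linear elliptic equations whose coefficients converge smoothly. So every sequence of them has a subsequence converging in $C^\infty_{loc}$.

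Let $\dot u$ be such a limit. Then $N=-\la\partial_t,\nu\ra\dot u$ is a non-negative solution of~\eqref{e.Jacobi}. Along the subsequence, the normal geodesic from $m\in\Sigma$ reaches $\Sigma'$ at time $(N(m)+o(1))(H'-H)$. Since $dH/d\theta=n+H^2/n\geq1$, we get
\begin{equation}\label{e.N}
N\leq(n+H^2/n)^{-1},\qquad\liminf W(m)/\delta^2\geq N(m)^2/2 .
\end{equation}

It remains to prove that $h=N-N_H$ vanishes. This function is bounded and non-negative, and $\Delta h=Vh$. Suppose that $h^*=\sup h>0$. Put $f=(h/h^*)^r$, with an integer $r\geq H^2+2$. Then
$$\Delta f-|H|\,|\nabla f|=\frac{r\,h^{r-2}}{(h^*)^r}\Big((r-1)|\nabla h|^2-|H|\,h\,|\nabla h|+Vh^2\Big)\geq f .$$
Let $b=2+2n/\cos^2\theta$ and $\varphi=W/\delta^2+bf$. At a point where $\varphi>b$, we have $W\geq\delta^2(\varphi-b)>0$. We also have $f\geq1/2$ there, since $W/\delta^2\leq1/2$. With $w$ from Lemma~\ref{l.sub}, the function $\hat w=w/\delta^2+bf$ supports $\varphi$ at this point, and
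$$\Delta\hat w\geq-\frac n{\cos^2\theta}-|H|\frac{|\nabla w|}{\delta^2}+b\,|H|\,|\nabla f|+\frac b2\geq1-|H|\,|\nabla\hat w| .$$
So Lemma~\ref{l.infinity} forces $\sup\varphi\leq b$, that is, $W/\delta^2\leq b(1-f)$. By~\eqref{e.N}, $h^2/2\leq b(1-f)$. This is impossible at points where $h$ is close to $h^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.general}]
The partial derivatives of $\Psi$ in $x$ are continuous, and its partial derivative in $H$ exists. So $\Psi$ is differentiable. The function $N_H$ is bounded above. It is bounded below by the solutions of~\eqref{e.Jacobi} with zero boundary values over a fixed ball of $S$, and these depend continuously on $H$. Hence $\Psi$ is locally bi-Lipschitz, with invertible differential. So $\tau$ is locally Lipschitz and differentiable, with $\nabla\tau=-\nu/N_H$ on $\Sigma_H$. The gradient bound follows from Proposition~\ref{p.diff}, and the uniqueness statements from Proposition~\ref{p.compare}.
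\end{proof}

\section{Proof of Theorem~\ref{t.AdS}}\label{s.AdS}

\subsection{Reduction to Theorem~\ref{t.general}}

The construction below is the anti-de Sitter version of Sma\"{\i}'s enveloping space~\cite{Sma}. The universal covering $\wt{AdS}_{n+1}$ is $\RR\times\DD$ with the metric $z^{-2}(-dt^2+\sigma)$, where $\DD=\{z>0\}$ is a hemisphere of the round sphere $(\mathbb S^n,\sigma)$.

Consider a connected manifold $P$, a local diffeomorphism $\varpi:P\to\DD$, and a smooth function $u:P\to\RR$ with $|du|<1$ for $\varpi^*\sigma$. Give $E=\RR\times P$ the metric pulled back by $\mathrm{id}\times\varpi$. The function $t-u$ increases strictly along future causal curves, so the graph $S$ of $u$ is acausal. Hence $\Omega=D(S)$ is open in $E$, and is a globally hyperbolic spacetime with Cauchy hypersurface $S$.

\begin{lemma}\label{l.Omega}
The spacetime $\Omega$ has compact developments.
\end{lemma}

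\begin{proof}
Parametrized by $t$, null geodesics of $E$ project to unit speed geodesics of $\varpi^*\sigma$. These have length at most $\pi$. Let $C\subset S\simeq P$ be compact. Following vertical lines and null geodesics, we see that $D(C)\subset[\min_Cu-\pi,\max_Cu+\pi]\times C$. It remains to show that the closure of $D(C)$ in $E$ lies in $\Omega$.

Suppose that a point $x$ of this closure lies on, say, the future Cauchy horizon of $S$. The horizon is contained in $I^+(S)$, and it contains a past-inextendable null geodesic issuing from $x$~\cite[Chapter~14]{ON}. The projection of this geodesic is inextendable and of finite length, so it leaves $C$. Descending vertically from a point over $P\setminus C$, we find $x'\in S\setminus C$ with $x'\ll x$. Then $I^+(x')$ is a neighbourhood of $x$ which misses $D(C)$, a contradiction.
\end{proof}

\begin{prop}\label{p.envelope}
Let $M$ be globally hyperbolic and locally modelled on $AdS_{n+1}$. Then $M$ embeds isometrically in the quotient of some $\Omega$ by a free and properly discontinuous action of $\pi_1(M)$, and the embedding takes Cauchy hypersurfaces to Cauchy hypersurfaces.
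\end{prop}

\begin{proof}
Let $\dev:\wt M\to\wt{AdS}_{n+1}$ be a developing map preserving the time orientation. Let $P\subset\wt M$ be the lift of a Cauchy hypersurface. As $P$ is spacelike, $\dev|_P=(u,\varpi)$ with $u,\varpi$ as above. This defines $\Omega$, and we identify $P$ with $S$.

\smallskip
\noindent\emph{Claim. Let $M'$ be a spacetime with a Cauchy hypersurface identified with $P$. Let $F:M'\to\wt{AdS}_{n+1}$ be a local isometry which preserves the time orientation and equals $\dev$ on $P$. Then the identity of $P$ extends to an isometric embedding $\iota:M'\to\Omega$.}
\smallskip

The maximal integral curve of $F^*\partial_t$ through $x\in M'$ is timelike and inextendable. So it meets $P$ at a single point $\bar x$. Put $\iota(x)=(t(F(x)),\bar x)$. This map is injective, and it is a local isometry since $(\mathrm{id}\times\varpi)\circ\iota=F$. For an inextendable causal curve of $E$ through $\iota(x)$, the component of its preimage containing $x$ is inextendable in $M'$, hence meets $P$. So $\iota(x)\in\Omega$, and the claim is proved.

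\smallskip
The claim first embeds $\wt M$ in $\Omega$. Next, let $g\in\pi_1(M)$ have holonomy $\hat g$. Apply the claim to $M'=\Omega$ and $F=\hat g\circ(\mathrm{id}\times\varpi)$, identifying $S$ with $P$ by $g$. We get an isometric embedding $\Omega\to\Omega$ equal to $g$ on $P$. A local isometry preserving the time orientation is determined by its restriction to $P$. So these maps define an action of $\pi_1(M)$ on $\Omega$, which extends the action on $\wt M$.

The action is proper, because it is proper on $P$ and $J^\pm(K)\cap P$ is compact for compact $K\subset\Omega$. It therefore preserves a future timelike vector field. An element fixing a point also fixes the point where the integral curve through it meets $P$, so it is trivial. Thus the action is free. The quotient contains $M$ and shares with it the Cauchy hypersurface $\pi_1(M)\backslash P$. Hence every Cauchy hypersurface of $M$ is one of the quotient.
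\end{proof}

If $M$ is maximal, this embedding is onto. By Lemma~\ref{l.Omega}, Theorem~\ref{t.general} then applies to $M$. The leaves are real-analytic, as they solve an analytic elliptic equation. Only the continuity of $d\tau$ is left.

\subsection{A function of two points}

We work in $\Omega$, and denote points and vectors by the same letters as their images under the local isometry $\Omega\to AdS_{n+1}\subset\RR^{n,2}$. Thus $Z(p,q)=1+\la p,q\ra$ when $q\in J^+(p)$. On a CMC hypersurface, the position vector $p$ and the normal satisfy
\begin{equation}\label{e.Gauss}
\Delta p=np-H\nu,\qquad\Delta\nu=|A|^2\nu-Hp .
\end{equation}

Let $\Sigma=\Sigma_H$ and $\Sigma'=\Sigma_{H'}$, with $H<H'\leq H+1$. Primes will refer to $\Sigma'$. By Proposition~\ref{p.compare}, $d\leq\pi/2$ on $\Sigma\times\Sigma'$. For $(p,q)\in\Sigma\times\Sigma'$ with $p\ll q$, put
$$r=\sqrt{2Z(p,q)},\quad T=\frac{q-p}r,\quad a=-\la\nu,T\ra,\quad a'=-\la\nu',T\ra,\quad Q=\log(2aa').$$
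We have $\la T,T\ra=-1$. Also $a=\cos(d/2)\cosh\beta$, where $\beta$ is the hyperbolic angle between $\nu$ and the geodesic from $p$ to $q$, and similarly for $a'$. Hence $a,a'\geq1/\sqrt2$ and $Q\geq0$.

Given orthonormal bases $(e_i)$ of $T_p\Sigma$ and $(e_i')$ of $T_q\Sigma'$, let $D_i$ be differentiation along the geodesic of $\Sigma\times\Sigma'$ with velocity $(e_i,e_i')$, and let $\cL=\sum D_i^2$. On functions of $p$ alone, or of $q$ alone, $\cL$ is the Laplacian. We will match the bases by a reflection, as in Andrews' non-collapsing argument~\cite{And}.

\begin{lemma}\label{l.Q}
For every $R$ there is a constant $C=C(n,H,R)$ such that, wherever $Q\leq R$, the bases can be chosen so that
$$\cL Q\leq2|A'|^2+C\big(1+|A|^2+|\nabla_pQ|^2\big).$$
\end{lemma}

\begin{proof}
The plane $\Pi$ spanned by $p,q$ is negative definite. Reversing the sign of the form on $\Pi$ gives a Euclidean norm on $\RR^{n,2}$. For this norm, $p,q,T,\nu,\nu'$ and all unit tangent vectors of $\Sigma$ at $p$ and of $\Sigma'$ at $q$ are bounded in terms of $R$. The constants in $O(\cdot)$ below depend only on $n,H,R$. Put
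$$Y=2T-\nu/a-\nu'/a',\qquad y=|Y|/r .$$
We have $\la Y,T\ra=0$. Since $\la T,p\ra=r/2$ and $\la\nu',p\ra=ra'$, we also have $\la Y,p\ra=0$. So $Y\in\Pi^\perp$, and the projection of $Y$ on $T_p\Sigma$ has norm at least $|Y|$. For $e\in T_p\Sigma$, a direct computation gives $\la\nabla_pQ,e\ra=\la Ae,T\ra/a-\la Y,e\ra/r$. Therefore
\begin{equation}\label{e.y}
y\leq|\nabla_pQ|+O(|A|).
\end{equation}

The reflection $v\mapsto\hat v=v+2\la v,T\ra T$ maps $p$ to $q$. It maps $(e_i)$ to an orthonormal basis $(\hat e_i)$ of the hyperplane at $q$ with future normal $\bar\nu=2aT-\nu$. From $\nu'=(a'/a)\bar\nu-a'Y$ we get $\la\hat e_i,\nu'\ra=O(|Y|)$. The vectors
$$e_i'=\hat e_i+\frac{\la\hat e_i,\nu'\ra}{1-\la\bar\nu,\nu'\ra}\,(\bar\nu+\nu')$$
form an orthonormal basis of $T_q\Sigma'$, and $D_i(q-p)=e_i'-e_i=2\la e_i,T\ra T+O(|Y|)$. Hence $D_ir=O(1)$ and $D_iT=O(y)$. In particular, $\la T,\cL T\ra=-\sum\la D_iT,D_iT\ra=O(y^2)$. By~\eqref{e.Gauss},
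$$(\cL r)\,T+2\sum D_ir\,D_iT+r\,\cL T=\cL(q-p)=O(1).$$
Pairing with $Y$ gives $\la Y,\cL T\ra=O(y+y^2)$. Using~\eqref{e.Gauss} again, we obtain
\begin{align*}
\cL Q\leq\frac{\cL a}a+\frac{\cL a'}{a'}&=|A|^2+|A'|^2+O\big(1+(|A|+|A'|)\,y\big)+\la Y-2T,\cL T\ra\\
&\leq2|A'|^2+O(1+|A|^2+y^2).
\end{align*}
The lemma now follows from~\eqref{e.y}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.AdS}}

We must show that $N_H(x)$ is continuous in $(H,x)$. Let $H_j\to H$. By time reversal, we may assume $H_j>H$. After extraction, $N_{H_j}$ converges in $C^\infty_{loc}$ to a bounded non-negative solution $N$ of~\eqref{e.Jacobi} on $\Sigma=\Sigma_H$. The function $h=N-N_H$ is non-negative, and $\Delta h=(|A|^2+n)h$. We suppose that $h^*=\sup h>0$, and look for a contradiction.

Put $\eps=h^*/4$. Let $C$ be the constant of Lemma~\ref{l.Q} for $R=1/\eps$, and put $\mu=\eps/C$. For $s\leq h^*$, define
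$$\chi(s)=-\mu\log\Big(1+\frac{h^*-s}\eta\Big)\leq0,\qquad\text{so that}\quad\chi''=\chi'^2/\mu .$$
If $\chi(s)\geq-1$, then $h^*-s\leq\eta e^{1/\mu}$ and $\chi'(s)\geq\mu e^{-1/\mu}/\eta$. So we can fix $\eta>0$ small enough that
\begin{equation}\label{e.chi}
s\,\chi'(s)>1+\eps C\qquad\text{whenever }\chi(s)\geq-1 .
\end{equation}

Choose $p_0\in\Sigma$ with $h(p_0)+\chi(h(p_0))>3h^*/4$. Let $q_j$ be the point where the normal geodesic from $p_0$ meets $\Sigma_{H_j}$. As $j\to\infty$, we have $Q(p_0,q_j)\to\log2$ and $N_{H_j}(q_j)\to N(p_0)\geq h(p_0)$. Fix a large $j$ and put $\Sigma'=\Sigma_{H_j}$. Let $\psi$ solve~\eqref{e.Jacobi} with zero boundary values on a large relatively compact domain of $\Sigma'$, and extend it by zero. Then $0\leq\psi\leq1$, and the function
$$\Phi(p,q)=\psi(q)+\chi(h(p))-\eps Q(p,q),$$
defined for $p\ll q$, exceeds $h^*/2$ at $(p_0,q_j)$.

On the set $\{\Phi\geq h^*/2\}$ we have $\psi\geq2\eps$, $\chi(h)\geq-1$ and $Q\leq1/\eps$. This set is compact. Indeed, $q$ stays in the support of $\psi$, so $p$ stays in a compact part of $\Sigma$. If a limit pair were not chronologically related, then $q-p$ would be a non-zero null vector, orthogonal to neither $\nu$ nor $\nu'$, and $Q$ would tend to $+\infty$.

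So $\Phi$ attains its maximum in this set. At a maximum point, $\chi'\nabla h=\eps\nabla_pQ$, and hence $\chi''|\nabla h|^2=\eps C|\nabla_pQ|^2$. With the bases of Lemma~\ref{l.Q},
\begin{align*}
0\geq\cL\Phi&\geq2\eps|A'|^2-1+h\chi'(h)\,(|A|^2+n)+\eps C|\nabla_pQ|^2-\eps\,\cL Q\\
&\geq-1+\big(h\chi'(h)-\eps C\big)(1+|A|^2).
\end{align*}
This contradicts~\eqref{e.chi}. Hence $N=N_H$. So $\Psi$ is a $C^1$ diffeomorphism, and $\tau$ is a $C^1$ submersion.\qed

\section{Proof of the Addendum}\label{s.sharp}

\subsection{Maximality is necessary}

Suppose that $M$ has a CMC time function, and is embedded in $M'$ as in the definition of maximality. The leaves are Cauchy hypersurfaces of $M'$. By Lemma~\ref{l.hyp}, used as in the proof of Proposition~\ref{p.exist}, each $q\in M'$ lies between two leaves. An inextendable timelike curve through $q$ meets the first of them. The component of the curve in $M$ containing this intersection is inextendable in $M$, so it also meets the second leaf. Thus it contains $q$, and $M=M'$.

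\subsection{Regularity cannot be improved}

We use an effect reminiscent of the ``crushed ice'' problem of Rauch and Taylor~\cite{RT}. Isolated punctures are invisible to the linear equation~\eqref{e.Jacobi}, but a dense enough cloud of them pins down the leaves.

For a connected open set $P\subset\DD$, let $\delta_P$ be the spherical distance to $\mathbb S^n\setminus P$. The construction of section~\ref{s.AdS} with $u=0$ gives the spacetime
$$\Omega_P=\{(t,x):|t|<\delta_P(x)\}\subset\wt{AdS}_{n+1}.$$
It has a CMC time function by Lemma~\ref{l.Omega} and Theorem~\ref{t.general}, so it is maximal. The leaves are graphs of functions $u^P_H$ on $P$. The leaf $H=0$ is the totally geodesic slice $t=0$, an open subset of $\HH^n$. At the pole $o$ of $\DD$ we have $z=1$. So, if $o\in P$, the derivative of $u^P_H(o)$ at $H=0$ is $N_0(o)$.

Choose pairwise disjoint closed balls $B_j\subset\DD\setminus\{o\}$ which leave every compact subset of $\DD$. Let $v^j_H=u^P_H$ for $P=\DD\setminus B_j$. A multiple $g$ of the Green function of $-\Delta+n$ on $\HH^n$, with pole inside $B_j$, satisfies $0<g\leq1$ outside $B_j$. Then $(1-g)/n$ is a non-negative solution of~\eqref{e.Jacobi}, so $N_0(o)<1/n$ for this domain. We can therefore choose first $c_j\in(0,1/2)$, and then $H_j\in(0,1/j)$, such that
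$$v^j_{H_j}(o)\leq(1-2c_j)H_j/n,\qquad\omega(H_j)\leq c_j/j .$$
Put $r_j=c_jH_j/n$, and let $F_j$ be a finite subset of $B_j$ which is $r_j$-dense for $\sigma$. Our example is $\Omega_P$ with $P=\DD\setminus\bigcup F_j$.

For this domain, $N_0$ is a bounded solution of $\Delta N-nN=-1$ outside a closed discrete subset of $\HH^n$. Since $n\geq2$, it extends to $\HH^n$. By the Omori--Yau principle it equals $1/n$. Thus $\tau(0,o)=0$ and $\partial_t\tau(0,o)=n$.

On the other hand, we claim that $u^P_{H_j}-v^j_{H_j}\leq r_j$ on $P\setminus B_j$. This difference is smaller than $\delta_P$. For $r>r_j$, the set $\{\delta_P\geq r\}$ is a compact subset of $P\setminus B_j$. So a supremum larger than $r_j$ would be attained, and the set of maximum points would be compact. Time translations are isometries, so by the strong maximum principle this set would also be open. As $P\setminus B_j$ is connected and non-compact, the claim follows.

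Hence $t_j=u^P_{H_j}(o)$ satisfies $0<t_j\leq(1-c_j)H_j/n$, and
$$\tau(t_j,o)-nt_j\geq c_jH_j\geq j\,t_j\,\omega(t_j).$$
If $C\omega$ were a modulus of continuity for $d\tau$ near $(0,o)$, the left-hand side, which is positive, would be $O(t_j\,\omega(t_j))$. This contradiction proves (ii).\qed

\end{document}
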